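\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Prescribed projections in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By the digital sundial theorem of Davies and Falconer, the projections of a subset of $\R^n$ onto almost all $k$-planes can be prescribed up to null sets. We remove the exceptional directions: any analytic family of shadows is cast, up to null sets, by one Borel set in \emph{every} direction. The result extends to nonlinear projections, and it determines which functions occur as the measure of the projections of a compact set or of a Borel set. We also construct a Borel set that meets every line in at least two points and, in every pencil, meets almost every line in exactly two points.
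\end{abstract}

\maketitle

\section{Introduction}

This paper is about how freely the shadows of a set can be chosen when no direction may be discarded. Throughout, $1\le k\le n-1$ and $d=n-k$. We write $P_V$ for the orthogonal projection onto $V\in G(n,k)$, $\Le^k$ for Lebesgue measure, and $A(n,d)$ for the space of affine $d$-planes. A family $\G\subseteq A(n,d)$ specifies one shadow for each $V$, namely
\[
\G_V=\{y\in V: y+V^\perp\in\G\}.
\]

\begin{definition}
A set $E\subseteq\R^n$ is a \emph{sundial for $\G$ in the direction $V$} if
\[
\G_V\subseteq P_V(E)\qquad\text{and}\qquad \Le^k\big(P_V(E)\setminus\G_V\big)=0 .
\]
\end{definition}

Every measurable $\G$ has a sundial that works in almost every direction. This is due to Davies \cite{dav52} in the plane, in dual form, and to Falconer \cite{fal86} in general; see \cite{fal26} for a survey of projection theorems. Cs\"ornyei \cite{cso01} extended Davies' theorem to an arbitrary $\sigma$-finite measure. Chang, McDonald and Taylor \cite{cmt} obtained a planar version for certain nonlinear projections. All these results allow exceptional directions.

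Less is known about statements valid in all directions. Talagrand \cite{tal80} showed that the \emph{lengths} of the projections of a compact planar set can be given by any nonnegative upper semicontinuous function. K\'atay \cite{kat20} showed that a typical Besicovitch set is null on every line that it does not contain. As far as we know, it has remained open whether the shadows themselves can be prescribed in all directions, even in the plane.

\subsection{Pencils and two-point sets}

One can also try to prescribe the number of points of a set on each line. A \emph{two-point set} meets every line in exactly two points. Mazurkiewicz \cite{maz14} constructed one in the plane by transfinite induction, and it is an old problem whether a two-point set can be Borel. It cannot be $F_\sigma$ (\cite{lar68}, \cite{bb89}). Mauldin \cite{mau98} proved that it cannot be the union of countably many rectifiable sets and a set of zero length. We will consider the problem almost everywhere in each pencil.

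\begin{definition}
A \emph{pencil} is the family of all lines of $\R^n$ through a given point, or of all lines with a given direction. It is a manifold of dimension $n-1$, so we may speak of its null subsets.
\end{definition}

\subsection{Statement of the main results}

We fix a continuous increasing function $h:[0,\infty)\to[0,\infty)$ with $h(r)/r^k\to0$ as $r\to 0$, and denote by $\HH^h$ the associated Hausdorff measure. In Theorem \ref{thm:sundial} we prove that for each analytic $\G$ there is a Borel set $E$ with $\HH^h(E)=0$ such that
\begin{equation}\label{eq:main}
E\text{ is a sundial for $\G$ in every direction }V\in G(n,k).
\end{equation}
If $\G$ is compact, so is $E$. The condition on $h$ cannot be relaxed to $h(r)=r^k$. As a consequence, Talagrand's theorem holds in all dimensions and has an exact counterpart for Borel sets (Corollary \ref{cor:functions}). Theorem \ref{thm:nonlinear} gives \eqref{eq:main} for nonlinear families in which level sets of different maps are never tangent.

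In Theorem \ref{thm:twopoint} we construct a Borel set $X$, with at least two points on every line, such that
\begin{equation}\label{eq:two}
\#(X\cap\ell)=2\quad\text{for almost every line $\ell$ of every pencil}.
\end{equation}
This includes the pencils centered at points of $X$. We do \emph{not} decide whether a Borel two-point set exists. Our result shows that the exceptional lines in \eqref{eq:two} would have to play a role in any proof that there is none.

Our tools are classical. We use Venetian blinds, as in \cite{dav52}, \cite{tal80} and \cite{fal86}, and Baire category in a space of compact sets, as in K\"orner \cite{kor03}, Chang, Cs\"ornyei, H\'era and Keleti \cite{cchk18}, and \cite{kat20}. The new point is that we never approximate $\G$, since an approximation in measure discards directions. We build a single set in which every plane owns some points, and in which the points are invisible along all planes except their owners. The sundials are subsets of it.

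Section \ref{sec:sundial} states the lemma that provides this set and deduces the results on projections. Section \ref{sec:two} treats two-point sets, and the lemma is proved in Section \ref{sec:proof}. We denote the Cantor set by $\C$, and refer to \cite{kec95} for descriptive set theory.

\section{Sundials without Exceptional Directions}\label{sec:sundial}

In this section we prove \eqref{eq:main} and its variants. They all follow from the next lemma, where $\R^n=\R^d\times\R^k$.

\begin{lemma}\label{lem:key}
Let $T$ be a compact metric space and $S\subset\R^d$ a closed cube. Let $g:T\times S\to\R^k$ be continuous, with $\partial_sg$ continuous on $T\times S$, and put $\Sigma_t=\{(s,g(t,s)):s\in S\}$. There are a compact set $K\subset\R^n$ with $\HH^h(K)=0$ and a continuous surjection $\tau:K\to T$ such that:
\begin{enumerate}
\item $x\in\Sigma_{\tau(x)}$ for all $x\in K$;
\item for every open $U\subseteq\R^n$ and every $C^2$ map $\varphi:U\to\R^k$, the set
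\[
\varphi\big(\{x\in K\cap U: d\varphi_x\text{ does not vanish on }T_x\Sigma_{\tau(x)}\}\big)
\]
is $\Le^k$-null.
\end{enumerate}
\end{lemma}

The proof is given in Section \ref{sec:proof}. What matters is that $K$ and $\tau$ do not depend on $\varphi$.

\begin{definition}
Let $Y$ be a locally compact separable metric space. A collection $\{\Sigma_t\}_{t\in Y}$ of $d$-dimensional $C^1$ submanifolds of $\R^n$ is a \emph{continuous family} if each point of $Y$ has a compact neighborhood $T$ with the following property. In suitable orthonormal coordinates there are $S$ and $g$ as in Lemma \ref{lem:key} such that $\Sigma_t$ contains the graph of $g(t,\cdot)$ for all $t\in T$.
\end{definition}

\begin{proposition}\label{pro:general}
Let $\{\Sigma_t\}_{t\in Y}$ be a continuous family and let $\G\subseteq Y$ be analytic. There is a Borel set $E$ with $\HH^h(E)=0$, compact if $\G$ is compact, such that:
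\begin{itemize}
\item[(A)] $E$ meets $\Sigma_t$ for every $t\in\G$, and $E\subseteq\bigcup_{t\in\G}\Sigma_t$.
\item[(B)] For every $C^2$ map $\varphi:U\to\R^k$ there is a null set $N\subset\R^k$ with this property: if $x\in E\cap U$ and $\varphi(x)\notin N$, then there is $t\in\G$ such that $x\in\Sigma_t$ and $d\varphi_x$ vanishes on $T_x\Sigma_t$.
\end{itemize}
\end{proposition}

\begin{proof}
Cover $Y$ by the interiors of countably many neighborhoods $T_\nu$ as in the definition. Apply Lemma \ref{lem:key} to $T_\nu\times\C$, with $g$ independent of the second factor. This gives surjections $\tau_\nu:K_\nu\to T_\nu\times\C$. Since $\G$ is analytic, it is the projection of a Borel set $B\subseteq Y\times\C$. Put
\[
E=\bigcup_\nu\tau_\nu^{-1}(B).
\]
This set is Borel and $\HH^h$-null. Property (A) follows from (1) and surjectivity. For (B), take as $N$ the union of the null sets given by (2). If $\G$ is compact, choose $B=\G\times\C$ and use only finitely many $T_\nu$ that cover $\G$.
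\end{proof}

We can now prove the first of our main results.

\begin{theorem}\label{thm:sundial}
For every analytic $\G\subseteq A(n,d)$ there is a Borel set $E$ with $\HH^h(E)=0$ that is a sundial for $\G$ in every direction $V\in G(n,k)$. If $\G$ is compact, $E$ can be taken compact.
\end{theorem}

\begin{proof}
The affine $d$-planes form a continuous family. Take $E$ from Proposition \ref{pro:general} and fix $V$. By (A), $\G_V\subseteq P_V(E)$. Now identify $V$ with $\R^k$ and apply (B) to $\varphi=P_V$. The only $d$-plane through $x$ along which $d\varphi_x$ vanishes is $x+V^\perp$. So if $x\in E$ and $P_V(x)\notin N$, then $x+V^\perp\in\G$. That is, $P_V(E)\subseteq\G_V\cup N$.
\end{proof}

\begin{remark}
In general $E$ cannot have $\sigma$-finite $\HH^k$ measure. Let $\mathcal V\subset G(n,k)$ be a small closed ball. Let $\G_V$ be the closed unit ball of $V$ for $V\in\mathcal V$, and empty otherwise. A $k$-rectifiable set of positive measure has projections of positive measure in almost all directions, so a sundial for $\G$ is purely $k$-unrectifiable. If it were a Borel set of $\sigma$-finite measure, almost all its projections would be null by the Besicovitch--Federer theorem (\cite{mat95}, Chapter 18). This fails on $\mathcal V$.
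\end{remark}

\begin{corollary}\label{cor:functions}
Let $f:G(n,k)\to[0,\infty]$, and consider the condition
\[
\Le^k(P_V(E))=f(V)\qquad\text{for all }V\in G(n,k).
\]
It holds for some compact $E$ if and only if $f$ is finite and upper semicontinuous. It holds for some Borel $E$ if and only if $\{f>c\}$ is analytic for every $c\in\R$.
\end{corollary}

\begin{proof}
Let $\omega$ be the volume of the unit ball of $\R^k$. For sufficiency, apply Theorem \ref{thm:sundial} with $\G_V=\{y\in V:\omega|y|^k\le f(V)\}$ in the first case, and with strict inequality in the second. The family $\G$ is then compact or analytic, respectively.

If $E$ is compact, upper semicontinuity follows from the outer regularity of $\Le^k$. If $E$ is Borel, the set $\{(V,y):y\in P_V(E)\}$ is analytic. By the Kond\^o--Tugu\'e theorem (\cite{kec95}, \S29), the parameters for which the section of an analytic set has measure greater than $c$ form an analytic set.
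\end{proof}

Linearity was hardly used in the proof of Theorem \ref{thm:sundial}.

\begin{theorem}\label{thm:nonlinear}
Let $\Lambda$ be a locally compact separable metric space and $U\subseteq\R^n$ an open set. Let $\Phi_\lambda:U\to\R^k$, $\lambda\in\Lambda$, be $C^2$ submersions such that $\Phi_\lambda(x)$ and $(d\Phi_\lambda)_x$ are continuous in $(\lambda,x)$. Assume that
\begin{equation}\label{eq:kernels}
\ker(d\Phi_\lambda)_x\ne\ker(d\Phi_{\lambda'})_x\qquad\text{for all }x\in U\text{ and }\lambda\ne\lambda'.
\end{equation}
Let $\G$ be an analytic subset of $Y=\{(\lambda,y):y\in\Phi_\lambda(U)\}$, with sections $\G_\lambda$. Then there is a Borel set $E\subseteq U$ such that, for every $\lambda\in\Lambda$,
\[
\G_\lambda\subseteq\Phi_\lambda(E)\qquad\text{and}\qquad\Le^k\big(\Phi_\lambda(E)\setminus\G_\lambda\big)=0 .
\]
\end{theorem}

\begin{proof}
By the implicit function theorem with parameters, $Y$ is open in $\Lambda\times\R^k$ and the level sets $\Sigma_{(\lambda,y)}=\Phi_\lambda^{-1}(y)$ form a continuous family. Take $E$ from Proposition \ref{pro:general}. The inclusion follows from (A). By \eqref{eq:kernels}, $(d\Phi_\lambda)_x$ vanishes on $T_x\Sigma_{(\lambda',y)}$ only when $\lambda'=\lambda$, and then $\Phi_\lambda(x)=y$. Hence (B) gives $\Phi_\lambda(E)\subseteq\G_\lambda\cup N$ with $N$ null.
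\end{proof}

For example, the theorem applies to $\Phi_\lambda(x)=|x-(\lambda,0)|$ in the upper half-plane. Thus the pinned distance sets from all points of a line can be prescribed up to null sets.

By duality we also obtain a form of Davies' covering theorem that holds on each line separately.

\begin{corollary}
Every analytic set $A\subseteq\R^n$ can be covered by a family of hyperplanes with the following property. For every line $\ell$, the hyperplanes of the family that do not contain $\ell$ cover only a set of zero length in $\ell\setminus A$.
\end{corollary}

\begin{proof}
Take $k=1$. For $q=(q',q_n)\in\R^n$ put $\Sigma_q=\{(s,y):y=q'\cdot s+q_n\}$, and apply Proposition \ref{pro:general} with $\G=A$. By (A), the hyperplanes $H_x=\{q:x\in\Sigma_q\}$, $x\in E$, cover $A$. Given $\ell=p+\R v$, define
\[
\varphi(s,y)=\frac{y-p'\cdot s-p_n}{v'\cdot s+v_n}\qquad\text{on}\qquad U=\{v'\cdot s+v_n\neq0\}.
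\]
If $x\notin U$, then $H_x$ contains $\ell$ or misses it. If $x\in U$, then $H_x$ meets $\ell$ only at $q=p+\varphi(x)v$, and $\ker d\varphi_x=T_x\Sigma_q$. For $x\in E\cap U$, property (B) therefore gives $q\in A$ unless $\varphi(x)\in N$.
\end{proof}

\section{Two-point Sets in Every Pencil}\label{sec:two}

In this section $d=1$ and $k=n-1$. A first attempt at \eqref{eq:two} is to keep two of the points owned by each line. This fails in the pencils centered at points of the resulting set, where almost every line has three points. So a line must give up a point whenever it passes through a point kept for another line. This rule looks circular, and we use the extra parameter in $\C$ to turn it into an induction.

\begin{theorem}\label{thm:twopoint}
There is an $F_\sigma$ set $Z\subset A(n,1)$, null and meager in every pencil, with the following property. For every Borel function $m:A(n,1)\to\{1,2,\dots,\infty\}$ there is a Borel set $X\subset\R^n$ with $\HH^h(X)=0$ such that
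\[
\#(X\cap\ell)\ge m(\ell)\ \text{ for all }\ell,\qquad \#(X\cap\ell)=m(\ell)\ \text{ for all }\ell\notin Z .
\]
\end{theorem}

\begin{proof}
Cover $A(n,1)$ by compact sets $T_1,T_2,\dots$, each consisting of graphs of affine maps over one coordinate axis. Apply Lemma \ref{lem:key} to $T_\nu\times\C$ with $S=[r_\nu,r_\nu+1]$. If the $r_\nu$ grow fast enough, the resulting compact sets $K_\nu$ are pairwise disjoint. For $x\in K_\nu$ write $\tau_\nu(x)=(\ell_x,z_x)$.

Fix distinct points $z_1,z_2,\ldots\in\C$, and let $K^j=\{x\in\bigcup_\nu K_\nu:z_x=z_j\}$. Given a line $\ell$, take the least $\nu$ with $\ell\in T_\nu$, and let $x_j(\ell)$ be the lexicographically least point of the compact set $\tau_\nu^{-1}(\ell,z_j)$. Each $x_j$ is a Borel map. If $\mathcal A$ is a Borel set of lines, then
\[
x_j(\mathcal A)=\{x\in K^j:\ell_x\in\mathcal A,\ x=x_j(\ell_x)\}
\]
is Borel as well.

We call a point $x\in\ell\cap\bigcup_jK^j$ \emph{foreign} to $\ell$ if $\ell_x\ne\ell$. The pairs $(x,\ell)$ with $x\in K^j$ foreign to $\ell$ form a $\sigma$-compact set. Hence the set $Z$ of lines with at least two foreign points is $\sigma$-compact.

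\begin{claim}
$Z$ is null and meager in every pencil.
\end{claim}

Consider the pencil centered at $p$, and let $\pi$ send $x\ne p$ to the line through $p$ and $x$. A line $\ell\in Z$ of this pencil has a foreign point $x\ne p$. Then $\ell=\pi(x)$, and $d\pi_x$ does not vanish along $\ell_x$ because $\ell_x\ne\ell$. Part (2) of Lemma \ref{lem:key}, applied to $\pi$ in local charts, shows that these lines form a null set. For a pencil of parallel lines, use the orthogonal projection instead of $\pi$. An $F_\sigma$ null set is meager, so the claim follows.

For $i\ge1$, let $\mathcal A_i$ be the set of lines $\ell\notin Z$ that have a foreign point in $K^i$, and call this point $f(\ell)$. Let $\mathcal A_0$ consist of all the remaining lines, so that $Z\subseteq\mathcal A_0$. The $\mathcal A_i$ form a Borel partition of $A(n,1)$, and $f$ is Borel because its graph is.

We define Borel sets $X_j\subseteq K^j$ by induction on $j\ge1$. Write $j=2^i(2l-1)$ with $i\ge0$ and $l\ge1$. Note that $i<j$. For $\ell\in\mathcal A_i$, put $e(\ell)=1$ if $i\ge1$ and $f(\ell)\in X_i$, and $e(\ell)=0$ otherwise. Set
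\[
X_j=\{x_j(\ell):\ell\in\mathcal A_i,\ l\le m(\ell)-e(\ell)\},\qquad X=\bigcup_{j\ge1}X_j .
\]
Each line $\ell$ contains exactly $m(\ell)-e(\ell)$ points $x\in X$ with $\ell_x=\ell$. All other points of $X\cap\ell$ are foreign to $\ell$. If $\ell\notin Z$, there are exactly $e(\ell)$ of them, because $X\cap K^i=X_i$. If $\ell\in Z$, then $e(\ell)=0$. This proves both assertions.
\end{proof}

The choice $m\equiv2$ gives \eqref{eq:two}.

\section{Proof of Lemma \ref{lem:key}}\label{sec:proof}

We will show that a typical choice of points on the surfaces $\Sigma_t$ has the required properties. The only geometric input is planar, and we start with it.

\subsection{Venetian blinds}

The construction below is classical. We give the proof because we need it to block Lipschitz graphs and to be uniform in the direction of projection.

\begin{lemma}\label{lem:blinds}
Let $0<\gamma\le1$ and $\e>0$. There is a finite union of closed segments $\Gamma\subset[-1/\gamma,1/\gamma]\times[-1,2]$ such that:
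\begin{enumerate}
\item $\Gamma$ meets the graph of every $\gamma$-Lipschitz function $\psi:\R\to\R$ with $\psi(0)\in[0,1]$;
\item $\Le^1(\{\sigma-uz:(\sigma,z)\in\Gamma\})\le\e$ whenever $|u|\le1/(2\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By rescaling $\sigma$ and changing $\e$, we may assume that $\gamma=1$. A \emph{$u$-segment} of height $H$ and center $c$ is the set $\{c+(u\zeta,\zeta):|\zeta|\le H/2\}$.

Let $|u|,|u'|\le\frac12$. If a $1$-Lipschitz graph meets a $u$-segment of height $H$, then it meets the $u'$-segment with the same center and height $(1+2|u-u'|)H$. To see this, take $c=0$ and suppose that $\psi(u\zeta)=\zeta$. The contraction $\zeta'\mapsto\psi(u'\zeta')$ has a fixed point $\zeta'$, and
\[
|\zeta'-\zeta|\le|u'\zeta'-u\zeta|\le\tfrac12|\zeta'-\zeta|+|u-u'||\zeta| .
\]
Hence $|\zeta'|\le(1+2|u-u'|)|\zeta|$.

Fix an integer $q\ge19/\e$. Put $u_0=0$, and $u_p=-\frac12+\frac{p-1}{q}$ for $1\le p\le q+1$. Start with $\Gamma_0=\{0\}\times[0,1]$ and $\eta_0=1$. To obtain $\Gamma_{p+1}$, cut the $u_p$-segments of $\Gamma_p$ into short pieces and replace each piece by a $u_{p+1}$-segment as above. We make the pieces so short that $\Gamma_{p+1}$ lies within distance $\eta_p/2$ of $\Gamma_p$. If $\Gamma_{p+1}$ has $N_{p+1}$ segments, we then choose $0<\eta_{p+1}\le\eta_p/2$ with $\eta_{p+1}N_{p+1}\le1/q$.

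The set $\Gamma=\Gamma_{q+1}$ satisfies (1), and it lies within distance $\eta_p$ of each $\Gamma_p$. In particular $\Gamma\subset[-1,1]\times[-1,2]$. The heights of the segments of $\Gamma_p$ add up to at most $2(1+2/q)^q<15$. Given $|u|\le\frac12$, choose $p\ge1$ with $|u-u_p|\le1/q$. The $2$-Lipschitz function $\sigma-uz$ maps $\Gamma_p$ onto $N_p$ intervals of total length at most $15/q$. So the image of $\Gamma$ has measure at most $15/q+4\eta_pN_p\le19/q$.
\end{proof}

\subsection{A space of compact sets}

Let $\K$ be the collection of compact sets $R\subseteq T\times S$ whose projection to $T$ is all of $T$. It is a complete space under the Hausdorff metric. We call $R\in\K$ \emph{simple} if
\[
R=\bigcup_{a=1}^MQ_a\times\{s_a\},
\]
with each $Q_a$ compact and nonempty and each $s_a$ in the interior of $S$.

Simple sets are dense, even if we require the $s_a$ to be distinct and the $Q_a$ to have small diameter. Indeed, given $R\in\K$, take a finite $\delta$-dense subset $\{(t_a,s_a')\}$ of $R$. Let $Q_a$ be the closed ball of radius $\delta$ about $t_a$, and choose distinct interior points $s_a$ within $\delta$ of $s'_a$.

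Let $e_1,\dots,e_d$ and $f_1,\dots,f_k$ be the standard bases of the two factors of $\R^n$, and write
\[
\xi(t,s)=(s,g(t,s)),\qquad w_j(t,s)=(e_j,\partial_{s_j}g(t,s)).
\]
The $w_j$ span the tangent plane of $\Sigma_t$. For a $C^1$ map $\varphi:\R^n\to\R^k$ define
\[
J_0\varphi(t,s)=\det\big(d\varphi_x f_1,\dots,d\varphi_xf_k\big),\qquad x=\xi(t,s).
\]
Let $J_{ij}\varphi(t,s)$ be the same determinant with $f_i$ replaced by $w_j(t,s)$. Cramer's rule gives
\begin{equation}\label{eq:cramer}
d\varphi_x\ne0\text{ on }T_x\Sigma_t\quad\Longrightarrow\quad J_0\varphi=0\ \text{ or }\ J_{ij}\varphi\ne0\text{ for some }i,j .
\end{equation}

For an integer $L\ge1$, let $\F_L$ be the set of $C^1$ maps $\varphi:\R^n\to\R^k$ such that $|\varphi|\le L$, $\|d\varphi\|\le L$ and $d\varphi$ is $L$-Lipschitz. It is compact for locally uniform $C^1$ convergence. For $\varphi\in\F_L$ consider the closed subsets of $T\times S$
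\[
B_0(\varphi)=\{J_0\varphi=0\},\qquad B_{ij}(\varphi)=\{|J_{ij}\varphi|\ge1/L\}.
\]
For $\alpha=0$ or $\alpha=(i,j)$, put
\[
m_{\alpha,L}(R)=\sup_{\varphi\in\F_L}\Le^k\Big(\varphi\circ\xi\big(R\cap B_\alpha(\varphi)\big)\Big).
\]

\begin{proposition}\label{pro:dense}
For all $\alpha$, $L$ and $\delta>0$, the set $\{R\in\K:m_{\alpha,L}(R)<\delta\}$ is open and dense.
\end{proposition}

\begin{proof}
Suppose that $R_\nu\to R$ in $\K$ and $\varphi_\nu\to\varphi$ in $\F_L$. Every limit of points of $R_\nu\cap B_\alpha(\varphi_\nu)$ along a subsequence lies in $R\cap B_\alpha(\varphi)$. So any open set containing $\varphi\circ\xi(R\cap B_\alpha(\varphi))$ contains $\varphi_\nu\circ\xi(R_\nu\cap B_\alpha(\varphi_\nu))$ for large $\nu$. Since $\F_L$ is compact, $m_{\alpha,L}$ is upper semicontinuous. This proves openness.

For density, let $R$ be simple. The critical values of the $C^1$ maps $y\mapsto\varphi(s_a,y)$ from $\R^k$ to $\R^k$ form a null set, so $m_{0,L}(R)=0$. It remains to treat $\alpha=(i,j)$.

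Let $A\ge1$ bound $|g|$ and $\|\partial_sg\|$, and put $\gamma=1/(4L^{k+1})$. We may subdivide the $Q_a$ without changing $R$. By uniform continuity, we can therefore assume that there are $0<r\le1$ and vectors $v_a\in\R^k$, $|v_a|\le A$, such that
\begin{equation}\label{eq:slopes}
s_a+\sigma e_j\in S,\qquad|\partial_{s_j}g(t,s_a+\sigma e_j)-v_a|\le\gamma\qquad(t\in Q_a,\ |\sigma|\le r).
\end{equation}
The number $M$ of pieces is now fixed. In the rest of the proof, $\lesssim$ denotes an inequality up to a constant depending only on $n$, $A$ and $L$.

Put $\bar w_a=(e_j,v_a)$ and $\psi_{a,t}(\sigma)=g(t,s_a+\sigma e_j)-\sigma v_a$. For $t\in Q_a$, the map $\psi_{a,t}$ is $\gamma$-Lipschitz on $[-r,r]$ and bounded by $A+1$, and
\begin{equation}\label{eq:coords}
\xi(t,s_a+\sigma e_j)=(s_a,0)+\sigma\bar w_a+(0,\psi_{a,t}(\sigma)).
\end{equation}
We write $\psi^i_{a,t}$ for its $i$-th coordinate.

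Given $\e>0$, take $\Gamma$ from Lemma \ref{lem:blinds} and let $N_\Gamma$ be its number of segments. For $0<\rho\le\gamma r$ define $\Gamma_\rho=\bigcup_{l\in\Z}\rho\big(\Gamma+(0,l)\big)$ and
\[
R_\rho^a=\big\{(t,s_a+\sigma e_j):t\in Q_a,\ |\sigma|\le r,\ (\sigma,\psi^i_{a,t}(\sigma))\in\Gamma_\rho\big\},\qquad R_\rho=\bigcup_aR^a_\rho .
\]
The closed set $\Gamma_\rho$ lies in the strip $|\sigma|\le\rho/\gamma$ and meets every $\gamma$-Lipschitz graph over $[-r,r]$. Hence $R_\rho^a$ is compact and projects onto $Q_a$. It follows that $R_\rho\in\K$ and that $R_\rho\to R$ as $\rho\to0$.

By \eqref{eq:coords}, $\xi(R_\rho^a)$ is covered by $\lesssim\rho^{-k}$ translates of the set
\[
\rho\Big\{\sigma\bar w_a+zf_i+\sum_{i'\ne i}y_{i'}f_{i'}:(\sigma,z)\in\Gamma,\ 0\le y_{i'}\le1\Big\},
\]
whose diameter is $\lesssim\rho$.

\begin{claim}
Let $\varphi\in\F_L$, and let $P$ be one of these translates. If $P$ meets $\xi(R_\rho^a\cap B_{ij}(\varphi))$, then $\Le^k(\varphi(P))\lesssim\rho^k(\e+N_\Gamma\rho)$.
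\end{claim}

Take a point $x$ in the intersection and put $D=d\varphi_x$. By \eqref{eq:slopes}, replacing $w_j$ by $\bar w_a$ changes $J_{ij}\varphi$ by at most $L^k\gamma$. So the determinant with columns $D\bar w_a$ and $Df_{i'}$, $i'\ne i$, has modulus at least $1/(2L)$. Let $\theta\in\R^k$ be a unit vector orthogonal to all the $Df_{i'}$ with $i'\ne i$. Then $c=\theta\cdot D\bar w_a$ satisfies
\[
\frac1{2L^k}\le|c|\le L(1+A).
\]
Therefore $u=-(\theta\cdot Df_i)/c$ satisfies $|u|\le2L^{k+1}=1/(2\gamma)$, and
\[
\theta\cdot D\Big(\sigma\bar w_a+zf_i+\sum_{i'\ne i}y_{i'}f_{i'}\Big)=c(\sigma-uz).
\]
By Lemma \ref{lem:blinds}, $\theta\cdot D(P)$ is a union of at most $N_\Gamma$ intervals and has measure $\lesssim\rho\e$. On $P$, the map $\varphi$ differs from its first order Taylor polynomial at $x$ by $\lesssim\rho^2$. Thus
\[
\Le^1\big(\theta\cdot\varphi(P)\big)\lesssim\rho\e+N_\Gamma\rho^2 .
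\]
Since $\varphi(P)$ has diameter $\lesssim\rho$, the claim follows from Fubini's theorem.

Summing over $P$ and $a$, we obtain
\[
m_{(i,j),L}(R_\rho)\lesssim M(\e+N_\Gamma\rho).
\]
We first choose $\e$ small, which fixes $N_\Gamma$. Then $m_{(i,j),L}(R_\rho)<\delta$ for all small $\rho$, and density follows.
\end{proof}

\subsection{Typical sets and the proof of Lemma \ref{lem:key}}

Two further typical properties are needed to complete the argument.

\begin{proof}[Proof of Lemma \ref{lem:key}]
For $\delta>0$, consider the sets $R\in\K$ that satisfy both of the following conditions:
\begin{itemize}
\item if $(t,s)$ and $(t',s)$ belong to $R$, then $\operatorname{dist}(t,t')<\delta$;
\item $\xi(R)$ has a finite cover by open sets $U_l$ with $\sum_l h(\operatorname{diam}U_l)<\delta$.
\end{itemize}
Both conditions are open, by compactness. The first holds for simple sets with distinct $s_a$ and $\operatorname{diam}Q_a<\delta$. The second holds for all simple sets, because $\xi(R)$ is then a bounded subset of finitely many $k$-planes and $h(r)/r^k\to0$. So these sets $R$ form a dense open subset of $\K$.

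By Proposition \ref{pro:dense} and Baire's theorem, some $R\in\K$ satisfies the two conditions for every $\delta>0$ and has $m_{\alpha,L}(R)=0$ for all $\alpha$ and $L$. Put $K=\xi(R)$. By the second condition, $\HH^h(K)=0$. By the first, $s$ determines $t$ on $R$, so $\xi:R\to K$ is a homeomorphism. Hence $\tau(\xi(t,s))=t$ defines a continuous surjection $\tau:K\to T$, and (1) holds.

Let $\varphi:U\to\R^k$ be of class $C^2$. Cover $U$ by countably many balls, on each of which $\varphi$ agrees with a compactly supported $C^2$ map on $\R^n$. It is enough to prove (2) for such a map, and it belongs to $\F_L$ for all large $L$. By \eqref{eq:cramer}, the set in (2) is contained in the union, over all $\alpha$ and all large $L$, of the sets $\varphi\circ\xi(R\cap B_\alpha(\varphi))$. Each of them is null, and the lemma is proved.
\end{proof}

We close with what separates Theorem \ref{thm:twopoint} from a Borel two-point set in the plane. Our proof would produce one if $Z$ could be made empty. On the other hand, Mauldin \cite{mau98} showed that none exists if every purely unrectifiable compact set of positive finite length contains three collinear points. Venetian blinds make the set of unwanted lines null but do not remove it, and we do not know whether it can be removed.

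\begin{thebibliography}{CCHK18}

\bibitem[BB89]{bb89} V.~J. Baston and F.~A. Bostock, \emph{On a theorem of Larman}, J. London Math. Soc. (2) \textbf{39} (1989).

\bibitem[CCHK18]{cchk18} A.~Chang, M.~Cs\"ornyei, K.~H\'era and T.~Keleti, \emph{Small unions of affine subspaces and skeletons via Baire category}, Adv. Math. \textbf{328} (2018).

\bibitem[CMT23]{cmt} A.~Chang, A.~McDonald and K.~Taylor, \emph{Prescribed projections and efficient coverings by curves in the plane}, preprint, 2023.

\bibitem[Cs\"o01]{cso01} M.~Cs\"ornyei, \emph{How to make Davies' theorem visible}, Bull. London Math. Soc. \textbf{33} (2001).

\bibitem[Dav52]{dav52} R.~O. Davies, \emph{On accessibility of plane sets and differentiation of functions of two real variables}, Proc. Cambridge Philos. Soc. \textbf{48} (1952).

\bibitem[Fal86]{fal86} K.~J. Falconer, \emph{Sets with prescribed projections and Nikodym sets}, Proc. London Math. Soc. (3) \textbf{53} (1986).

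\bibitem[Fal26]{fal26} K.~J. Falconer, \emph{Seventy years of fractal projections}, arXiv:2602.22002.

\bibitem[K\'at20]{kat20} T.~K\'atay, \emph{The intersection of typical Besicovitch sets with lines}, Real Anal. Exchange \textbf{45} (2020).

\bibitem[Kec95]{kec95} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[K\"or03]{kor03} T.~W. K\"orner, \emph{Besicovitch via Baire}, Studia Math. \textbf{158} (2003).

\bibitem[Lar68]{lar68} D.~G. Larman, \emph{A problem of incidence}, J. London Math. Soc. \textbf{43} (1968).

\bibitem[Mat95]{mat95} P.~Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Mau98]{mau98} R.~D. Mauldin, \emph{On sets which meet each line in exactly two points}, Bull. London Math. Soc. \textbf{30} (1998).

\bibitem[Maz14]{maz14} S.~Mazurkiewicz, \emph{Sur un ensemble plan qui a avec chaque droite deux et seulement deux points communs}, C. R. Soc. Sci. Varsovie \textbf{7} (1914).

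\end{thebibliography}

\end{document}
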